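\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\DW}{\mathcal{D}_{\mathrm{W}}}
\newcommand{\NW}{\widetilde{N}_{\mathrm{W}}}
\newcommand{\Cas}{\mathcal{C}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_r}

\begin{document}

\title[The Second Fundamental Theorem for the Wilson Operator]{A Short Proof of the Second Fundamental Theorem for the Wilson Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30D35; Secondary 30D30, 39A05}
\keywords{Wilson divided-difference operator, Nevanlinna theory, Harnack's inequality, Casorati determinant}

\begin{abstract}
Cheng and Chiang proved a Second Fundamental Theorem for the Wilson divided-difference operator, valid for meromorphic functions of finite order. We give a short proof with the same counting functions, the same error term and no exceptional set. It uses neither the Poisson-Jensen formula nor a lemma on logarithmic differences. The one analytic estimate needed is an upper bound for the local maxima of an entire function, and this follows from Harnack's inequality.
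\end{abstract}

\maketitle

\section{Introduction}

The Wilson operator $\DW$ is the divided difference that lowers the degree of Wilson polynomials \cite{AW}. Its value distribution theory is due to Cheng and Chiang \cite{CC}, and follows the theory of the ordinary difference operator begun by Halburd and Korhonen \cite{HK1,HK2} and by Chiang and Feng \cite{CF}. The main result of \cite{CC} is a Second Fundamental Theorem, from which its authors derive defect relations and a Picard theorem.

The proof in \cite{CC} rests on a lemma on the logarithmic Wilson difference. That lemma requires a term-by-term analysis of the Poisson-Jensen formula and a delicate integral estimate along the image of a circle under the Wilson shift. One can instead substitute $x=z^2$ and quote the corresponding lemma of \cite{CF}, but the Poisson-Jensen analysis is then merely moved into the citation. Both arguments bound a shifted function from above and from below.

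We show that upper bounds for entire functions are enough. The shifted value of an entire function is at most its maximum over a small disk. After this replacement the shift disappears from the analysis, and all integrals are taken over a circle centered at the origin.

Several ingredients have earlier sources. Ordering linear forms by size is Cartan's method \cite{Cartan}. It was adapted to Casorati determinants by Halburd, Korhonen and Tohge \cite{HKT} and by Wong, Law and Wong \cite{WLW}, and to the Askey-Wilson operator by Tan and Korhonen \cite{TK}. These works are the closest to ours in structure, and they still pass through a lemma on logarithmic differences. Dividing out the nearby zeros of a function is Landau's device \cite[\S3.9]{Titchmarsh}. Maxima over a segment of shifts are estimated for meromorphic functions, by the Poisson-Jensen formula, in \cite{ACK}. Our contribution is the reduction of the theorem to the one-sided Lemma~\ref{Max}, and the short argument that results.

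We fix the definitions in \S\ref{sec:DW} and state the theorem in \S\ref{sec:Main}. The lemma is proved in \S\ref{sec:Max} and the theorem in \S\ref{sec:Proofs}. In \S\ref{sec:Discussion} we compare the proof with the original one.

The symbols $m$, $n$, $N$, $T$ and the maximum modulus $M(r,h)$ have their usual meanings \cite{Hayman}. We write $D(a;r)$ for an open disk, and
\[
	\av{u}:=\frac1{2\pi}\int_0^{2\pi}u(re^{i\theta})\,d\theta .
\]
The following textbook facts are used without proof.
\begin{enumerate}[(i)]
\item \textit{Jensen's formula.} If $g\not\equiv0$ is meromorphic, then
\[
	\av{\ln|g|}=N(r,1/g)-N(r,g)+O(1).
\]
In particular, if $h\not\equiv0$ is entire, $s>0$ and $\ln^+M(r,h)=O(r^s)$, then $n(r,1/h)=O(r^s)$.
\item \textit{Harnack's inequality.} If $v\ge0$ is harmonic in $D(x;r)$ and $|w-x|\le\delta<r$, then $v(w)\ge\frac{r-\delta}{r+\delta}\,v(x)$.
\item \textit{Quotient representation} \cite[Chapter 1]{Hayman}. A meromorphic function of finite order $\sigma$ can be written as $f_1/f_0$, where $f_0,f_1$ are entire, have no common zeros, and satisfy $\ln^+M(r,f_k)=O(r^s)$ for every $s>\sigma$. (Take for $f_0$ the canonical product over the poles.)
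\end{enumerate}

\section{The Wilson Operator}\label{sec:DW}

As in \cite{CC}, the square root is cut along the imaginary axis: its values fill one of the two open half-planes bounded by that axis, together with one closed half of the axis.

\begin{definition}
The \textbf{\textit{Wilson shifts}} and the \textbf{\textit{Wilson operator}} are
\[
	x^\pm:=\Big(\sqrt x\pm\frac i2\Big)^2,\qquad
	(\DW f)(x):=\frac{f(x^+)-f(x^-)}{x^+-x^-}.
\]
\end{definition}

For $|x|=r>1$ we have
\begin{equation}\label{shift}
	|x^+-x^-|=2\sqrt r,\qquad |x^\pm-x|\le2\sqrt r,\qquad 0<|x^+|\le re^{1/\sqrt r}.
\end{equation}
Moreover, $x\mapsto x^+$ is injective on $|x|>1$. Indeed, if $x_1^+=x_2^+$ and $x_1\ne x_2$, then $\sqrt{x_1}+\sqrt{x_2}=-i$. This puts both roots on the same half of the imaginary axis, so their moduli add up to $1$.

For entire functions $g$ and $h$, define the Casorati determinant
\[
	\Cas(g,h)(x):=\frac{g(x^-)h(x^+)-g(x^+)h(x^-)}{x^+-x^-}.
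\]
Both $\Cas(g,h)$ and $g(x^+)g(x^-)$ are even entire functions of $z=\sqrt x$, and hence entire functions of $x$. If $f=f_1/f_0\not\equiv0$ with $f_0,f_1$ entire, then
\begin{equation}\label{cas}
	\Cas(f_0,f_1)=f_0(x^+)f_0(x^-)\,\DW f=-f_1(x^+)f_1(x^-)\,\DW(1/f).
\end{equation}
In particular, $\DW f$ and $\DW(1/f)$ are meromorphic.

\section{Main Results}\label{sec:Main}

We recall the counting functions of \cite[Definition 5.1]{CC}.

\begin{definition}
Let $f\notin\ker\DW$ be meromorphic. For $x\in\mathbb C$, let $\nu(x)$ be the multiplicity with which $f$ takes the value $f(x)$ at $x$. Let $\kappa(x)$ be the order of the zero at $x^+$ of $\DW f$ if $f(x)\ne\infty$, and of $\DW(1/f)$ if $f(x)=\infty$; it is $0$ when there is no zero. For $y\in\mathbb C\cup\{\infty\}$, the \textbf{\textit{Wilson counting functions}} are
\begin{align*}
	\widetilde n_{\mathrm W}(r,y)&:=\sum_{|x|\le r,\ f(x)=y}\max\{0,\nu(x)-\kappa(x)\},\\
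	\NW(r,y)&:=\int_0^r\frac{\widetilde n_{\mathrm W}(t,y)-\widetilde n_{\mathrm W}(0,y)}{t}\,dt+\widetilde n_{\mathrm W}(0,y)\ln r .
\end{align*}
\end{definition}

Thus $\NW(r,\infty)$ stands for $\NW(r,f)$, and $\NW(r,y)$ for $\NW(r,\frac1{f-y})$. We abbreviate $N$ and $m$ in the same way. The following is \cite[Theorem 3.2]{CC}, where the values $y_j$ are tacitly distinct.

\begin{theorem}[Second Fundamental Theorem for the Wilson operator]\label{SFT}
Suppose that $f\notin\ker\DW$ is meromorphic of finite order $\sigma$, and that $y_1,\dots,y_q\in\mathbb C$ are distinct, where $q\ge1$. For each $\varepsilon>0$, as $r\to\infty$,
\[
	(q-1)T(r,f)\le\NW(r,\infty)+\sum_{j=1}^q\NW(r,y_j)+O(r^{\sigma-\frac12+\varepsilon})+O(\ln r).
\]
\end{theorem}

The two theorems on which the original proof depends, \cite[Theorems 4.1 and 3.1]{CC}, play no part in ours. They can be recovered afterwards in a few lines.

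\begin{proposition}\label{By}
Suppose that $f\not\equiv0$ is meromorphic of finite order $\sigma$, and let $\varepsilon>0$.
\begin{enumerate}[(i)]
\item We have $m(r,\DW f/f)=O(r^{\sigma-\frac12+\varepsilon})$.
\item Under the hypotheses of Theorem~\ref{SFT},
\[
	m(r,\infty)+\sum_{j=1}^qm(r,y_j)\le2T(r,f)-N_{\mathrm W}(r)+O(r^{\sigma-\frac12+\varepsilon})+O(1),
\]
where $N_{\mathrm W}(r):=N(r,1/\DW f)+2N(r,f)-N(r,\DW f)$.
\end{enumerate}
\end{proposition}

\section{Lemma on Local Maxima}\label{sec:Max}

Given an entire function $h$ and a radius $\delta>0$, put
\[
	h^*(x):=\max_{|w-x|\le\delta}|h(w)| .
\]

\begin{lemma}\label{Max}
Let $h\not\equiv0$ be entire with $\ln^+M(r,h)=O(r^s)$, where $s>0$. Then
\[
	\av{\ln h^*}\le\av{\ln|h|}+O(\delta r^{s-1}\ln r)
\]
as $r\to\infty$, uniformly for $1\le\delta<r$.
\end{lemma}

\begin{proof}
Let $a$ run over the zeros of $h$ in $D(0;2r)$, with multiplicity. There are $O(r^s)$ of them. Write $h=Pg$, where $P$ is the product of the factors $1-x/a$, a factor being read as $x$ when $a=0$. Then $g$ has no zeros in $D(0;2r)$, and $g(0)$ does not depend on $r$. Since $|P|\ge1$ on $|x|=4r$, the maximum principle shows that
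\[
	v:=\ln M(4r,h)-\ln|g|
\]
is a non-negative harmonic function in $D(0;2r)$. Also $\av{v}=v(0)=O(r^s)$.

Put $\eta:=\delta/r$, and let $|x|=r$ and $|w-x|\le\delta$. Harnack's inequality in $D(x;r)$ gives $v(x)-v(w)\le2\eta v(x)$, and the triangle inequality gives $|w-a|\le|x-a|+\delta$. Therefore, whenever $h(x)\ne0$,
\begin{equation}\label{pt}
	\ln h^*(x)-\ln|h(x)|\le2\eta v(x)+\sum_a\ln\Big(1+\frac{\delta}{|x-a|}\Big).
\end{equation}
If $\theta\in[0,\pi]$ is the angle between $x$ and a ray from the origin containing $a$, then $|x-a|\ge r\theta/\pi$. So each term of the sum has mean at most
\[
	\int_0^1\ln\Big(1+\frac\eta t\Big)\,dt=\ln(1+\eta)+\eta\ln\Big(1+\frac1\eta\Big)=O(\eta\ln r).
\]
Averaging \eqref{pt} over $|x|=r$ proves the lemma.
\end{proof}

\section{Proofs of Main Results}\label{sec:Proofs}

Let $s:=\sigma+\varepsilon/2$, and take a quotient representation $f=f_1/f_0$.

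\subsection{Proof of Theorem~\ref{SFT}}

Put $y_0:=\infty$ and
\[
	L_0:=f_0,\quad L_j:=f_1-y_jf_0\ \ (1\le j\le q),\quad F:=\max\{|f_0|,|f_1|\},\quad \Cas:=\Cas(f_0,f_1).
\]
The zeros of $L_j$ are the $y_j$-points of $f$. Since $f\notin\ker\DW$, neither $\Cas$ nor any $L_j$ vanishes identically.

\medskip
\noindent\textit{Step 1: Cartan's inequality.}
For $k\ne l$, the pair $(L_k,L_l)$ is obtained from $(f_0,f_1)$ by an invertible constant matrix. Hence there is a constant $K$ such that
\[
	F\le K\max\{|L_k|,|L_l|\},\qquad|\Cas|\le K|\Cas(L_k,L_l)|\qquad(k\ne l).
\]
Let $|x|=r>4$ and $\delta=2\sqrt r$. Choose $k\ne l$ so that $|L_k(x)|$ and $|L_l(x)|$ are the two smallest of the $q+1$ numbers $|L_j(x)|$. Each of the other $q-1$ indices satisfies $F(x)\le K|L_j(x)|\le KL_j^*(x)$, while \eqref{shift} gives $|\Cas(x)|\le KL_k^*(x)L_l^*(x)$. Multiplying, we get
\[
	|\Cas(x)|\,F(x)^{q-1}\le K^q\prod_{j=0}^qL_j^*(x).
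\]
Take logarithms and average. As $\ln F=\ln^+|f|+\ln|f_0|$, Jensen's formula gives $\av{\ln F}=T(r,f)+O(1)$. Applying Lemma~\ref{Max} to each $L_j$, and Jensen's formula to $\Cas$ and the $L_j$, we obtain
\begin{equation}\label{step1}
	(q-1)T(r,f)+N(r,1/\Cas)\le\sum_{j=0}^qN(r,y_j)+O(r^{s-\frac12}\ln r)+O(1).
\end{equation}

\medskip
\noindent\textit{Step 2: Counting zeros.}
Let $E_r$ be the set of points $x$ with $1<|x|\le r$ and $f(x)\in\{y_0,\dots,y_q\}$. By the definition of $\NW$ and the last inequality in \eqref{shift},
\begin{align*}
	\sum_{j=0}^q\big[N(r,y_j)-\NW(r,y_j)\big]
	&=\sum_{x\in E_r}\min\{\nu(x),\kappa(x)\}\ln\frac r{|x|}+O(\ln r)\\
	&\le\sum_{x\in E_r}\kappa(x)\ln^+\frac r{|x^+|}+\sum_{x\in E_r}\frac{\nu(x)}{\sqrt{|x|}}+O(\ln r).
\end{align*}
By \eqref{cas}, $\Cas$ is an entire multiple of both $\DW f$ and $\DW(1/f)$, so it vanishes at $x^+$ to order at least $\kappa(x)$. The points $x^+$, for $x\in E_r$, are distinct and non-zero. Hence the first sum in the last line is at most $N(r,1/\Cas)$. Each $L_j$ has $O(t^s)$ zeros in $|x|\le t$, so by partial summation the second sum is
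\[
	O\Big(r^{s-\frac12}+\int_1^rt^{s-\frac32}\,dt\Big)=O(r^{s-\frac12}\ln r)+O(\ln r).
\]
Thus
\begin{equation}\label{step2}
	\sum_{j=0}^qN(r,y_j)\le\sum_{j=0}^q\NW(r,y_j)+N(r,1/\Cas)+O(r^{s-\frac12}\ln r)+O(\ln r).
\end{equation}
Insert \eqref{step2} into \eqref{step1} and cancel $N(r,1/\Cas)$. Since $r^{s-\frac12}\ln r=O(r^{\sigma-\frac12+\varepsilon})$, the theorem follows.\qed

\subsection{Proof of Proposition~\ref{By}}

Let $h$ be $f_0$ or $f_1$, and put $G(z):=h(z^2)$. Apply Lemma~\ref{Max} to $G(z)$ and to $G(z\pm\frac i2)$ on the circle $|z|=\sqrt r$, with $\delta=1$ and with $2s$ in place of $s$. This bounds the means of the positive and negative parts of $\ln|G(z\pm\frac i2)/G(z)|$, respectively, by $O(r^{s-\frac12}\ln r)$. In the variable $x=z^2$ we therefore have
\begin{equation}\label{two}
	\av{\left|\ln\left|\frac{h(x^+)}{h(x)}\right|\right|+\left|\ln\left|\frac{h(x^-)}{h(x)}\right|\right|}=O(r^{s-\frac12}\ln r).
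\end{equation}
Part (i) follows, because $|(\DW f)(x)|\le\max\{|f(x^+)|,|f(x^-)|\}$ for $|x|>1$. For (ii), Jensen's formula, \eqref{cas} and \eqref{two} give
\[
	N_{\mathrm W}(r)=\av{\ln|f_0^2\,\DW f|}+O(1)=N(r,1/\Cas)+O(r^{s-\frac12}\ln r)+O(1).
\]
Substitute this into \eqref{step1} and use the First Fundamental Theorem in the form $N(r,y_j)=T(r,f)-m(r,y_j)+O(1)$.\qed

\section{Discussion}\label{sec:Discussion}

The proof is short because the shifted point never occurs in a denominator. In \eqref{pt} the only singular terms are $1/|x-a|$ with $x$ on the original circle. The integral along the shifted curve in \cite[Lemma 4.3(ii)]{CC} therefore does not arise, and one use of Harnack's inequality replaces the estimates for the Poisson kernel and the Blaschke factors in \cite[Lemma 4.2]{CC}.

Working with the entire function $\Cas$ has a similar effect on the counting. The poles of $\DW f$ need not be tracked, and $\infty$ is handled together with the finite values. The asymptotic formula for shifted counting functions and the analysis of the ramification term \cite[Lemmas 5.2 and 5.3]{CC} reduce to the single inequality \eqref{step2}. Mohon'ko's identity is not needed either.

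\end{document}
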